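# Reversal of flavour-entanglement anisotropy at all quark masses in the D3–D7 conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the leading probe-flavour entanglement entropy of a slab depends on its orientation relative to the electric field in the D3–D7 conductor. For massless flavours, Okabayashi found numerically that this anisotropy changes sign with the charge density. We derive the reversal analytically and extend it to massive flavours. Apart from a class of conical embeddings at strong field, the orientations are oppositely ordered at low and high density for every quark mass. For heavy quarks the reversal density falls as the inverse square of the mass, with a coefficient that we compute. For massless flavours the crossover is unique and monotonic in field and width throughout parameter space. It grows as $E^{3/4}$ at strong field and vanishes as $T^{1/2}$ at low temperature. Mutual information does not always follow the single strip: it can reverse in the opposite direction, or more than once.

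## 1 Introduction

Few interacting steady states allow a controlled calculation of spatial entanglement. The D3–D7 conductor is one of them. It describes $N_f\ll N_c$ flavours at charge density $d$, driven by an electric field $E$ through an adjoint plasma at temperature $T$ [2,3,4]. We ask which orientation of a slab receives the larger flavour entropy, and how the answer depends on the density and the quark mass.

At leading probe order, the entropy correction is the variation of an extremal area [5] under the linearised backreaction of the brane [6]. Massive flavours have been treated in equilibrium [7], and the entropy growth due to Joule heating has been computed at zero density [8]. Orientation-dependent entanglement has also been studied in anisotropic backgrounds, including recent work on mutual information [9].

The closest work is ref. [1]. It showed that the entropy difference between slabs whose finite direction is parallel or transverse to the field involves a single tensor mode. For massless flavours it found numerically that this difference changes sign at a density $\delta_c$. In the range examined, $\delta_c$ rose with the field and fell with the width, and mutual information reversed in the same way. That work did not claim global monotonicity, and it listed massive embeddings and the low-temperature limit as open problems.

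We use the framework of ref. [1] and obtain three results.

- **Massive flavours.** The reversal persists at every dimensionless mass $m$, at densities of order $(1+m^2)^{-1}$. Its heavy-quark limit is eq. (4.6). One class of conical embeddings, specified in section 2, is excluded.
- **Massless flavours.** The crossover is unique and both trends hold globally. We give two-sided bounds on its field dependence and find its strong-field and low-temperature limits.
- **Mutual information.** Wide strips reverse in the same direction as a single strip, and narrow strips in the opposite direction. At weak field, an intermediate range of widths has at least two reversals.

The massive embedding is not known in closed form, and need not be unique at a given mass. Our argument therefore rests on estimates that hold on every branch. No numerical calculation is used.

Sections 2 and 3 set up the conductor and its tensor response. Sections 4 and 5 treat strips and mutual information, and section 6 gives checks. Sections 7 and 8 contain the discussion and conclusion. The longer derivations are in the appendices.

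## 2 Massive D3–D7 conductor and conventions

We measure lengths in units of $z_h=(\pi T)^{-1}$ and absorb $2\pi\alpha'$ into the gauge field. With $f=1-u^4$, the background is

$$
ds^2=\frac{-f\,dt^2+dx^2+dy^2+dw^2+du^2/f}{u^2}+d\theta^2+\sin^2\theta\,d\psi^2+\cos^2\theta\,d\Omega_3^2 .
$$

The D7 brane has profile $\theta(u)$ and gauge field $A_t(u)$, $A_x=-et+\chi(u)$. Its Dirac–Born–Infeld (DBI) action is

$$
S_{\rm D7}=-\mathcal N_7\int d^4x\,du\;c\,\sqrt{-\det(g+F)},\qquad c=\cos^3\theta ,
$$

where $\mathcal N_7=\lambda N_fN_c/(2\pi)^4$. The dimensionless field, density and mass are

$$
e=Ez_h^2,\qquad \delta=\frac{dz_h^3}{\mathcal N_7},\qquad m=\lim_{u\to0}\frac{\sin\theta}{u}=\frac{2M_q}{\sqrt\lambda\,T}.
$$

We take all three non-negative and define

$$
s=\sqrt{1+e^2},\qquad n=\frac{\delta}{s},\qquad \zeta=su^2,\qquad \xi=1-\zeta^2,\qquad \mathcal G=1+u^2f\theta'^2 .
$$

The singular shell is at $\zeta=1$, and a star marks values there. Reality of the action fixes the dimensionless current to be $j^2=e^2(sc_*^2+n^2)$ [3].

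In terms of

$$
a=n^2u^6,\qquad \eta=\frac{c^2-c_*^2\zeta}{1-\zeta^2},\qquad b=u^4\eta,\qquad R=c^2+a+e^2b,\qquad q=\sqrt{\mathcal G/R},\tag{2.1}
$$

the embedding equation, derived in appendix A, is

$$
\Pi'=-\frac{3q}{u^5}\cos^5\theta\sin\theta,\qquad \Pi=\frac{\xi\theta'}{u^3q}.\tag{2.2}
$$

Solutions that cross the shell smoothly are labelled by $\theta_*\in[0,\pi/2)$. Appendix B shows that every $m\ge0$ occurs at every $\delta>0$.

Some solutions touch $\theta=\pi/2$ inside the shell and form a cone. Following ref. [10], we continue them to the horizon. We call a solution *admissible* if it has no cone, or if $e\le3.5$. Thus all solutions are admissible for $e\le3.5$.

## 3 Leading probe entanglement for a massive embedding

### 3.1 External tensor projection

The reduction of ref. [1] applies at any mass. The sources are homogeneous, so the linear response splits into spins 0, 1 and 2 under spatial rotations. Spin 0 contributes equally to both orientations. Spin 1 drops out because a rotation by $\pi$ reverses the normal of the slab and leaves the slab unchanged.

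Among the type IIB fields, only the traceless part of $h_{ij}$ has spin 2, so it mixes with nothing else. It obeys the ten-dimensional scalar wave equation, and the area variation selects its $S^5$ average. The embedding therefore enters only through the stress integrated over the internal space,

$$
\widehat{\mathcal T}=\frac{T^x{}_x-T^y{}_y}{\mathcal N_7e^2}.
$$

With the static, horizon-regular prescription of ref. [1], a strip of width $\ell$ and transverse area $V_2$ has

$$
\Delta S_\parallel-\Delta S_\perp=-4\pi\mathcal N_7\frac{e^2V_2}{z_h^2}\,\mathfrak D,\qquad \mathfrak D=\int_0^{u_t}K_\ell\,\varphi\,du,\tag{3.1}
$$

where

$$
K_\ell=\frac{\sqrt{1-u^6/u_t^6}}{u^3\sqrt f},\qquad \varphi'=\frac{u^3}{f}\int_u^1\frac{\widehat{\mathcal T}(v)}{v^5}\,dv,\qquad \varphi(0)=0.\tag{3.2}
$$

The turning point $u_t$ increases from 0 to 1 with the width,

$$
\ell=2u_t\int_0^1\frac{y^3\,dy}{\sqrt{(1-y^6)(1-u_t^4y^4)}} .
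$$

We set $K_\ell=0$ for $u>u_t$. The case $e=0$ always refers to the coefficient of $e^2$ in eq. (3.1).

### 3.2 DBI tensor source and radial weight

Appendix A gives the source on any embedding:

$$
\widehat{\mathcal T}=q\,(a-b).\tag{3.3}
$$

Exchanging the integrations in eq. (3.1) then gives

$$
\mathfrak D=\mathfrak D_+-\mathfrak D_-,\qquad \mathfrak D_+=\int_0^1\frac{W_\ell}{u^5}\,qa\,du,\qquad \mathfrak D_-=\int_0^1\frac{W_\ell}{u^5}\,qb\,du,\tag{3.4}
$$

with

$$
W_\ell(u)=-\frac14\int_0^{u_t}K_\ell(v)\log\!\left[1-\min(u,v)^4\right]dv .
$$

This weight is positive and bounded, and $W_\ell=u^2/4+O(u^4)$ near the boundary. We will also need the moment

$$
\mathcal J_\ell=\int_0^1\frac{W_\ell}{u^2}\,du=\int_0^{u_t}K_\ell\left[\tfrac12\log(1+u)+\tfrac14\log(1+u^2)-\tfrac12\arctan u\right]du,\tag{3.5}
$$

which increases with $\ell$.

## 4 Strip anisotropy and the crossover density

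### 4.1 Massless flavours

For $m=0$ we have $c=\mathcal G=1$ and $b=u^4/(1+\zeta)$. Then

$$
\frac{\partial\widehat{\mathcal T}}{\partial a}=\frac{2+a+(1+2e^2)b}{2R^{3/2}}>0 .
$$

The source is negative at $\delta=0$ and increases without bound with $\delta$. Hence $\mathfrak D$ has exactly one zero $\delta_c(e,\ell)$, and this zero is simple. For every $e\ge0$ and every finite $\ell$ it satisfies

$$
\partial_\ell\delta_c<0,\qquad \frac12<\frac{\partial\log\delta_c}{\partial\log s}<\frac54 .\tag{4.1}
$$

The first inequality follows by counting sign changes, a method familiar from total positivity [11]. The source is negative near the boundary and changes sign at most once. By eq. (3.2), the same is true of $\varphi'$, and then of $\varphi$. At $\delta=\delta_c$, the mode $\varphi$ must therefore change from negative to positive at some $u_0<u_t$.

The function $\Lambda=\partial_{u_t}\log K_\ell=3u^6/[u_t(u_t^6-u^6)]$ increases with $u$. Using $\mathfrak D=0$, we obtain

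$$
\partial_{u_t}\mathfrak D=\int_0^{u_t}\big[\Lambda(u)-\Lambda(u_0)\big]K_\ell\,\varphi\,du>0 .
$$

Together with $\partial_\delta\mathfrak D>0$, this gives $\partial_\ell\delta_c<0$.

The second inequality is derived in appendix D. Both it and the uniqueness hold for any weight with $0<W\le Cu^2$.

### 4.2 Strong field and low temperature

Two limits are evaluated in appendix E. As $e\to\infty$ at fixed $\ell$,

$$
\delta_c^2\simeq\frac{\mathbf K(\sqrt3/2)}{8\int_0^1W_\ell\,du}\;e^{3/2},\tag{4.2}
$$

where $\mathbf K$ is the complete elliptic integral as a function of its modulus.

As $T\to0$ at fixed $E$ and fixed physical width $\ell_{\rm phys}$,

$$
d_c\simeq\mathcal N_7\,E^{5/4}\sqrt{\pi T\,\mathcal F(Ez_t^2)},\qquad z_t=\frac{\Gamma(1/6)}{2\sqrt\pi\,\Gamma(2/3)}\,\ell_{\rm phys}.\tag{4.3}
$$

The scaling function is

$$
\mathcal F(\zeta_t)=\frac1{2\Omega(1)}\int_0^\infty\frac{\Omega(\sqrt{\zeta/\zeta_t})\,d\zeta}{\zeta\sqrt{(1+\zeta)(1+\zeta+\zeta^2)}},\qquad
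\Omega(t)=\frac14\int_0^1\frac{\sqrt{1-y^6}}{y^3}\min(y,t)^4\,dy .\tag{4.4}
$$

Thus any fixed nonzero density lies above the crossover at sufficiently low temperature. Since $\mathcal F\simeq\frac12\log(1/\zeta_t)$ as $\zeta_t\to0$, the exponent $5/4$ in eq. (4.1) cannot be lowered.

### 4.3 Massive flavours

Fix $e\ge0$ and $\ell>0$. There are positive constants $C_\pm(e,\ell)$ such that, for every $m\ge0$ and every admissible solution of mass $m$,

$$
\begin{aligned}
\Delta S_\parallel>\Delta S_\perp\quad&\text{if}\quad \delta<\frac{C_-}{1+m^2},\\
\Delta S_\parallel<\Delta S_\perp\quad&\text{if}\quad \delta>\frac{C_+}{1+m^2}.
\end{aligned}\tag{4.5}
$$

The ordering therefore reverses whichever admissible branch is realised.

For heavy quarks the window between the two regimes closes. For any $\varepsilon>0$ and all sufficiently large $m$, eq. (4.5) holds with $C_\pm=(1\pm\varepsilon)s/(16\mathcal J_\ell)$. Every sign change is then located at

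$$
\delta_c=\frac{\sqrt{1+e^2}}{16\,\mathcal J_\ell\,m^2}\,[1+o(1)],\qquad m\to\infty .\tag{4.6}
$$

For large $m$, no solution near or above this density has a cone, whatever the fixed value of $e$. The limiting density increases with the field and decreases with the width, as in the massless theory.

The derivation uses two pointwise bounds, $\eta>0$ and $q\le a^{-1/2}$, which are proved in appendix B. They imply

$$
0\le\mathfrak D_+\le n\mathcal J_\ell,\qquad \mathfrak D_->0.\tag{4.7}
$$

Appendix C shows that heavy quarks saturate the upper bound on $\mathfrak D_+$, while $\mathfrak D_-\simeq1/(16m^2)$.

## 5 Mutual-information anisotropy

We return to $m=0$ and consider two strips of width $\ell$ separated by $h$. In the connected phase, the anisotropy of their mutual information is given by eq. (3.1) with $\mathfrak D$ replaced by [1]

$$
\mathfrak M=\int_0^1\frac{W_M}{u^5}\,\widehat{\mathcal T}\,du,\qquad W_M=2W_\ell-W_h-W_{2\ell+h}.
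$$

Fix $e$ and a sufficiently small $h$, and let $\ell$ run over $[2h,\infty)$. Denote the turning points for the widths $h$, $\ell$ and $2\ell+h$ by $t_1<t_2<t_3$.

The whole range is in the connected phase. At $\ell=2h$ the background mutual information approaches its vacuum value, which is proportional to $1+\frac1{25}-\frac12>0$. Its derivative with respect to $\ell$ is proportional to $t_2^{-3}-t_3^{-3}>0$.

### 5.1 Sign of the weight

Define $\kappa_i=\sqrt{\max(1-u^6/t_i^6,0)}$. The kernel $K_M=2K_\ell-K_h-K_{2\ell+h}$ has the sign of $2\kappa_2-\kappa_1-\kappa_3$.

For small $h$ we have $t_2^6>4t_1^6$. On $(0,t_1]$ it follows that

$$
2\kappa_2-\kappa_1-\kappa_3\ \ge\ \frac{u^6}{2t_1^6}-\frac{2u^6}{t_2^6}>0 .
$$

On $(t_1,t_3)$ the sign is that of $2\kappa_2/\kappa_3-1$, which decreases to $-1$. Hence $K_M$ changes sign once, from positive to negative.

Now $W_M'=(u^3/f)\int_u^1K_M\,dv$ and $W_M(0)=0$. Therefore $W_M$ changes sign at most once, from positive to negative, and it is positive throughout if $W_M(1)>0$. Since $K_M=O(u^3)$, we also have $W_M=O(u^4)$.

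### 5.2 Three regimes

**Wide strips.** As $\ell\to\infty$, $W_M(1)\to W_\infty(1)-W_h(1)>0$. The weight is therefore positive for large $\ell$, and section 4.1 applies. There is one reversal, in the same direction as for a single strip, and it obeys the field bounds in eq. (4.1). At strong field, appendix E gives

$$
(\delta_c^{\rm MI})^2\simeq e\,\frac{\int_0^1u^{-4}W_M\,du}{\int_0^1W_M\,du}.\tag{5.1}
$$

The exponent $1/2$ in eq. (4.1) is thus optimal among positive weights.

**Narrow strips.** Take $\ell=2h$, so that $t_1:t_2:t_3\to1:2:5$ as $h\to0$. For $u\ge t_3$ the weight is constant, with

$$
W_M\simeq(8-1-25)\,\Omega(1)\,t_1^2 .
$$

At $\delta=0$ the source is $-u^4+O(u^6)$, and the region $u<t_3$ contributes only $O(h^2)$. Hence

$$
\mathfrak M(\delta=0)\simeq18\,\Omega(1)\,t_1^2\log(1/h)>0 .
$$

As $\delta\to\infty$, we have $\widehat{\mathcal T}/n\to u^3$, so $\mathfrak M/n\to2\mathcal J_{2h}-\mathcal J_h-\mathcal J_{5h}$. By eq. (3.5), $\mathcal J_\ell$ is asymptotically linear in $\ell$ at small width, so this limit is negative. The reversal therefore runs opposite to that of a single strip.

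**Intermediate widths.** Set $e=0$. Let $\ell_0$ be the supremum of the widths at which $\mathfrak M(\delta=0)>0$. At $\ell_0$,

$$
\int_0^1u^{-5}W_M\,b\,du=0,\qquad b=\frac{u^4}{1+u^2},
$$

so $W_M$ does change sign. Inserting a strictly increasing function of $u$ into this integral makes it negative, and inserting a strictly decreasing one makes it positive. The relevant functions are

$$
\frac1b\,\partial_{\delta^2}\widehat{\mathcal T}\Big|_{\delta=0}=u^2+u^4+\frac{u^6}2,\qquad
\lim_{\delta\to\infty}\frac{\widehat{\mathcal T}}{\delta\,b}=u+\frac1u .
$$

On $(0,1)$ the first increases and the second decreases. At $\ell_0$, therefore, $\mathfrak M$ is negative at some small density and positive at some larger one.

There are widths arbitrarily close to $\ell_0$ with $\mathfrak M(\delta=0)>0$. For these, $\mathfrak M$ takes the signs $+,-,+$ as the density grows. These strict inequalities survive small changes of $\ell$, $h$ and $e$. An open set of parameters therefore has at least two reversals.

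## 6 Consistency checks

For $c=\mathcal G=1$, eq. (3.3) reduces to the massless source, eq. (3.9) of ref. [1]. That paper also gives the fit $\delta_c(e,\infty)=1.2794+0.5725\,e^2+\dots$. Its logarithmic derivative at $e=0$ is $0.895$, inside the bounds of eq. (4.1).

For $c\to0$, eq. (3.3) gives $\widehat{\mathcal T}=nu^3$. This can be checked against a gas of trailing strings [12]. Strings with velocity $v$ and profile $x'=vu^2/f$ have

$$
T^x{}_x-T^y{}_y=\frac{\mathcal N_7\,\delta\,u^3v^2}{\sqrt{1-v^2}} .
$$

At the drift velocity $v=e/s$ this equals $\mathcal N_7e^2nu^3$, as required.

## 7 Discussion

### 7.1 What competes at large mass?

At large mass the brane consists of a nearly flat cap and a thin spike, as in equilibrium [13]. The spike carries the stress of the dragged quarks and contributes $n\mathcal J_\ell$, where $n=\delta\sqrt{1-v^2}$ is their rest-frame density. The cap contributes $-1/(16m^2)$, independently of density, and may be viewed as vacuum polarisation. Equation (4.6) is the balance of these two terms. Pair creation plays no role at this order.

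### 7.2 Relation to earlier interpretations

Ref. [1] modelled the massless crossover by the zero of the source at one effective radius. That model gives $\partial\log\delta_c/\partial\log s<1$, whereas the true exponent approaches $5/4$ for narrow strips at low temperature. The positive and negative contributions then come from widely separated radii.

The inversion of mutual information is natural in view of the first law of entanglement [14]. The response of a narrow strip scales as $\ell^2$, up to a logarithm, and $2\ell^2-h^2-(2\ell+h)^2$ is negative.

### 7.3 Scope and limitations

We use the linear-response prescription of ref. [1], with the probe limit taken before any other limit. We do not analyse the stability of the embeddings.

At nonzero mass we locate all sign changes but do not prove that there is only one. If the realised embedding jumps between branches, the sign may change at the jump. For $e>3.5$, the low-density statement in eq. (4.5) is not established for conical solutions. The mutual-information results concern massless flavours only.

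## 8 Conclusion

The reversal found in ref. [1] is not special to massless flavours. It occurs on admissible embeddings of every mass, and for heavy quarks its density is given by eq. (4.6). In the massless theory we have replaced the numerical trends by the global inequalities (4.1) and found the strong-field and low-temperature limits. For mutual information, both the direction and the number of reversals depend on the geometry.

## A Derivation of the massive DBI source

Rescale $g_{xx}$ by $\exp\phi_x$ and $g_{yy}$ by $\exp\phi_y$. The Lagrangian becomes

$$
\mathcal L=-\mathcal N_7\frac{c}{u^5}\exp\Big(\frac{\phi_x+\phi_y}2\Big)\sqrt X,\qquad
X=\mathcal G-u^4A_t'^2+\exp(-\phi_x)\Big(u^4f\chi'^2-\frac{e^2u^4\mathcal G}f\Big).
$$

At $\phi_i=0$, set $q=\sqrt X/c$. The first integrals are $A_t'=-\delta uq$ and $\chi'=juq/f$. Substituting them into $X$ gives

$$
q^2\big[f(c^2+\delta^2u^6)-j^2u^6\big]=\mathcal G\,\xi .
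$$

With $j^2=e^2(sc_*^2+n^2)$ and $f=\xi+e^2u^4$, the bracket equals $\xi R$. This reproduces $q$ in eq. (2.1). Varying $\theta$ gives eq. (2.2).

As in ref. [4], the stress is the metric variation of the action, $T^i{}_i=2u^5\,\partial\mathcal L/\partial\phi_i$ with no sum. Hence

$$
\frac{T^x{}_x-T^y{}_y}{\mathcal N_7}=\frac{u^4q}{f}\,(j^2u^2-e^2R)=e^2u^4q\,(n^2u^2-\eta),
$$

which is eq. (3.3).

## B Estimates for the embedding

In this appendix $C$ denotes positive constants depending only on $e$. We take $\theta_*>0$, since $\theta_*=0$ is the massless solution. We write $u_1=(2s)^{-1/2}$ for the radius at which $\zeta=1/2$.

### B.1 Pointwise bounds

Integrating eq. (2.2) from the shell gives

$$
\theta'=\frac{3u^3q}{\xi}\int_u^{u_*}\frac{q\cos^5\theta\sin\theta}{v^5}\,dv .\tag{B.1}
$$

Thus $\theta'>0$ as long as $0<\theta<\pi/2$. Then $c^2/\zeta$ decreases with $u$, and so $\eta>0$.

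Next, regard

$$
U(u,\theta)=\frac{\xi^2R}{u^8f}=\frac{\xi^2n^2}{u^2f}+\frac{\xi}{u^2}B,\qquad B=\frac{c^2}{u^6}-\frac{e^2sc_*^2}{f},
$$

as a function of two variables. Equation (2.2) implies $(\Pi^2)'=\theta'\partial_\theta U$. Since $U-\Pi^2=\xi^2/(u^8fq^2)$, integration from the shell gives

$$
\frac{\xi^2}{u^8f}\left(\frac1{q^2}-a\right)=\int_{u_*}^u\partial_v\!\left(\frac{\xi B}{v^2}\right)_{\!\theta}dv .\tag{B.2}
$$

Both $\xi/u^2$ and $B$ decrease with $u$ at fixed $\theta$. On the solution, $B=\xi(c^2+e^2b)/(u^6f)$ has the sign of $\xi$. The integrand thus has the sign of $-\xi$, and the integral is non-negative on both sides of the shell. We conclude that

$$
\eta>0,\qquad R^{-1/2}\le q\le\frac1{nu^3}.\tag{B.3}
$$

Insert this in eq. (B.1) and use $|\xi|\ge|u-u_*|$. Up to the first cone,

$$
0<\theta'\le\frac{3\cos^5\theta(\bar u)}{n^2\bar u^8},\qquad \bar u=\min(u,u_*).\tag{B.4}
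$$

Because $\pi/2-\theta_*\ge\cos\theta_*$, there is no cone when

$$
3s^4\cos^4\theta_*<n^2.\tag{B.5}
$$

For cone-free solutions, write $\eta=c_*^2/(1+\zeta)+(c^2-c_*^2)/\xi$ and let $\epsilon=\cos\theta(u_1)$. Then

$$
\eta\le\tfrac43c^2\quad(u\le u_1),\qquad \eta\le C\left(\epsilon^6+\frac{\epsilon^{10}}{n^2}\right)\quad(u\ge u_1).\tag{B.6}
$$

### B.2 Continuation through a cone

We use a Sonin-type amplitude function. Inside the shell, define

$$
k=-\frac{\xi}{u^8}=\frac{s^4(\zeta^2-1)}{\zeta^4},\qquad \mathcal E=c^2+\frac{\Pi^2}{k}.
$$

The identity $(\Pi^2)'=-k(c^2)'$ gives

$$
\mathcal E'=-\frac{\Pi^2k'}{k^2},\qquad (k\mathcal E)'=c^2k' .
$$

The function $k$ increases up to $\zeta=\sqrt2$, where it equals $s^4/4$, and then decreases. Hence $c^2\le c_*^2$ for $1\le\zeta\le\sqrt2$. Beyond that point, $c^2\le c_*^2\zeta^4/[4(\zeta^2-1)]$.

On $[\sqrt2,3.7]$ we have $\zeta^3<4(\zeta^2-1)$, and $e\le3.5$ implies $\zeta\le s<3.7$. So $c^2<c_*^2\zeta$ throughout the interior, which means $\eta>0$. The argument from eq. (B.2) used only this sign. Equation (B.3) therefore holds for all admissible solutions.

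### B.3 Shape outside the shell

Introduce the usual isotropic coordinates

$$
r^2=\frac{1+\sqrt f}{2u^2},\qquad \rho=r\cos\theta,\qquad Y=r\sin\theta .
$$

They satisfy $2^{-1/2}\le ru\le1$, and $Y\to m$ at the boundary. Let $\sigma$ be outward arc length in the $(\rho,Y)$ plane, so that $d\sigma=r\sqrt{\mathcal G}\,|du|/(u\sqrt f)$.

Equation (2.2) is the Euler–Lagrange equation of $\int N\,d\sigma$, where $N^2=U/r^2$. Writing $\varkappa=\sqrt f=(4r^4-1)/(4r^4+1)$, we find

$$
N^2=\left(s^2-\frac{e^2}{\varkappa^2}\right)\left[\frac{16\varkappa^2\rho^6}{(1+\varkappa)^4}+\frac{2(\varkappa^2\delta^2-j^2)}{1+\varkappa}\right].\tag{B.7}
$$

Both factors are positive on the solution, and both are non-decreasing in $r$ at fixed $\rho$, the second strictly. Thus $\partial_YN>0$.

The momentum $P=N\,dY/d\sigma$ vanishes at the shell and obeys $dP/d\sigma=\partial_YN$. It follows that $Y$ increases outwards, so

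$$
0<Y<m .\tag{B.8}
$$

In particular $\theta$ never reaches zero. Since $\theta$ decreases outwards, $\rho$ increases.

Now restrict to $u\le u_1$, and let $Z^2=\rho^6+\delta^2+j^2$. There $\xi\ge3/4$ and $\eta\ge c_*^2/(1+\zeta)$, which give

$$
N^2\ge\frac{9R}{16u^6}\ge\frac9{16}\left(\rho^6+n^2+e^2sc_*^2\right)\ge \frac{Z^2}{C}.
$$

Equation (B.7) also gives $N\le CZ$ and $\partial_rN^2\le CZ^2r^{-5}$. Since $\rho^3=r^3c$ and $c_*\le c$, we obtain $\partial_YN\le C(c+n)r^{-2}$.

From $d\sigma\le dr+r|d\theta|$ we have $\int_{r>r_0}r^{-2}d\sigma\le3/r_0$. Together with $P(u_1)\le N(u_1)$, this yields

$$
P\le P_0\equiv C\left[n+c(u_1)+\int_{u<u_1}\frac{c\,d\sigma}{r^2}\right]\le C(1+n).\tag{B.9}
$$

Set $\rho_1^3=3P_0$ and use $N\ge\frac34\rho^3$. For $\rho\ge\rho_1$ and $u\le u_1$,

$$
0<\frac{dY}{d\rho}\le\frac{\rho_1^3}{\rho^3},\qquad 0<m-Y\le\frac{\rho_1^3}{2\rho^2}.\tag{B.10}
$$

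### B.4 Existence

Let $\omega=(\theta-\theta_*)/(u-u_*)$, $\nu=3\cos^5\theta_*\sin\theta_*/(4u_*)$ and $g=u_*^2f_*$. To leading order at the shell, $R=R_0+2g\nu\omega$ with $R_0>0$, and eq. (2.2) reads

$$
\left[(u-u_*)\,\theta'/q\right]'=\nu q .
$$

The slope $y=\theta'(u_*)$ therefore solves $g\nu y^2+R_0y-\nu=0$. Only the non-negative root has $R>0$. Linear perturbations proportional to $(u-u_*)^\mu$ satisfy $\mu^2+2\mu+\mathcal G_*=0$, so $\operatorname{Re}\mu=-1$.

We now use the Briot–Bouquet theorem [15]. An analytic system $t\,d\mathbf y/dt=\mathbf F(t,\mathbf y)$ with $\mathbf F(0,\mathbf y_0)=0$ has a unique analytic solution through $\mathbf y_0$, provided that no eigenvalue of $\partial_{\mathbf y}\mathbf F(0,\mathbf y_0)$ is a positive integer. Applied to $\mathbf y=(\omega,\theta'/q)$, it gives one solution for each $\theta_*$, depending continuously on the parameters.

For $n>0$, the bounds above extend this solution to the boundary, and to the horizon whenever it is admissible. Equation (B.10) shows that $m(\theta_*)$ is finite and continuous, with $m(0)=0$.

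As $\theta_*\to\pi/2$, eq. (B.4) and Gronwall's inequality give $\cos\theta\to0$ at each fixed $u<u_*$. Since $m>r\sin\theta$ for every $r$, the mass diverges in this limit. Every mass is therefore attained.

## C Mass dependence of the crossover

Constants may now also depend on $\ell$. We use $u^2/C\le W_\ell\le Cu^2$ and $\sqrt{\mathcal G}\,du\le du+u\,|d\theta|$.

**Low density.** Let $n\le1$ and $u\le u_2=\min(u_1,1/(4m))$. Equation (B.8) gives $\sin\theta\le\sqrt2\,mu$, so $c^2>2/3$. Then $\eta\ge c^2/(1+\zeta)>4/9$ and $R\le C$.

The integrand of $\mathfrak D_-$ is positive everywhere, so $\mathfrak D_-\ge u_2^2/C$. Equation (4.7) then gives

$$
\mathfrak D\le n\mathcal J_\ell-\frac1{C(1+m^2)}.\tag{C.1}
$$

This is the first line of eq. (4.5). At $\delta=0$ there are also Minkowski embeddings. They obey eq. (3.3) with $c_*=0$ and $\xi>0$, so their source is negative.

**High density.** Let $n^2>3s^4$. By eq. (B.5) there is no cone. By eq. (B.6), $\eta\le C$, so $R\le a+C$ and $\mathfrak D_+\ge n/C$.

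On $u\le u_1$ we have $q\eta\le\frac43c\sqrt{\mathcal G}$, and on $u\ge u_1$ we have $q\eta\le C/n$. Thus $\mathfrak D_-\le C$. It follows that $\mathfrak D>0$ for all $n$ above some $n_1$ that is independent of $m$.

**Heavy quarks.** It remains to treat $m\to\infty$ with $\kappa m^{-2}\le n\le n_1$, for any fixed $\kappa>0$. In this range eq. (B.9) gives $\rho_1\le C$.

If $\rho(u_1)\ge\rho_1$, eq. (B.10) would bound $m$. For large $m$, therefore, the point $\rho=\rho_1$ lies at $u<u_1$. Call the part of the brane outside this point the cap, and the part inside it the spike.

On the cap, $m-\rho_1/2\le Y\le m$, so $r\ge m/2$. On the spike, monotonicity of $\theta$ gives $\cos\theta\le2\rho_1/m$, up to any cone.

Returning to eq. (B.9) with these bounds, we find $\rho_1^3\le C(n+1/m)$. Hence $\cos^4\theta_*/n^2\le Cm^{-4/3}$, and eq. (B.5) excludes cones.

Equation (B.6) now gives $c^2\le Cm^{-6}$ and $\eta\le Cm^{-6}$ on the whole spike. Any fixed $u>0$ eventually lies on the spike, where $a\ge\kappa^2m^{-4}u^6$. Thus $R/a\to1$. By eq. (B.3) and dominated convergence,

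$$
\mathfrak D_+/n\to\mathcal J_\ell .\tag{C.2}
$$

The spike contributes $O(m^{-3})$ to $\mathfrak D_-$ from $u\le u_1$, because $q\eta\le\frac43c\sqrt{\mathcal G}$ there. From $u\ge u_1$ it contributes $O(m^{-6}/n)=O(m^{-4})$.

On the cap, $u\le2/m$. Up to uniformly small relative errors, we then have $W_\ell=1/(4r^2)$, $\eta=c^2$ and $R=(\rho^6+n^2)/r^6$. Therefore

$$
\mathfrak D_-=\frac{1+o(1)}4\int_{\rm cap}\frac{\rho^6\,d\sigma}{r^6\sqrt{\rho^6+n^2}}+O(m^{-3}).
$$

Put $\rho=mt$. Equation (B.10) gives $Y/m\to1$ and $d\sigma/d\rho\to1$, with $d\sigma/d\rho\le\sqrt2$. Dominated convergence yields

$$
m^2\,\mathfrak D_-\to\frac14\int_0^\infty\frac{t^3\,dt}{(1+t^2)^3}=\frac1{16}.\tag{C.3}
$$

Equations (C.2) and (C.3) hold along every sequence of solutions in the stated range, and hence uniformly. Choose $\kappa$ small enough that eq. (C.1) covers all lower densities. This proves eq. (4.6), and the second line of eq. (4.5) for $m$ above some $m_0$. For $m\le m_0$, that line holds with $C_+=sn_1(1+m_0^2)$.

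## D Bounds on the field dependence

For $m=0$, define

$$
\tau=\frac ab=\frac{\delta^2}{s^3}\,\zeta(1+\zeta),\qquad \beta=\frac{\zeta}{1+\zeta},\qquad \Sigma=(1+\zeta)R=\zeta+\zeta^2+f+\tau u^4 .
$$

Let $D_p=s\partial_s+p\,\delta^2\partial_{\delta^2}$ at fixed $u$. Then $D_pa=(p-2)a$, $D_pb=-\beta b$ and $D_p(e^2)=2s^2$. Substitution gives

$$
H_p\equiv1-\frac{D_pR}{R}=\frac{(1+\beta)f+(3-p)\tau u^4}{\Sigma}.
$$

For any constant $k$,

$$
(D_p+k)\widehat{\mathcal T}=\frac{b}{\sqrt R}\left[(p-2)\tau+\beta+(\tau-1)\left(k-\frac12+\frac{H_p}2\right)\right].\tag{D.1}
$$

At a zero of $\mathfrak D$, the term proportional to $k$ integrates to zero. We may thus choose $k$ to give eq. (D.1) a definite sign.

**Upper bound.** Take $p=5/2$ and $k=0$. The bracket is $\beta+\frac12[1+(\tau-1)H_{5/2}]$. It is positive because $\tau>0$ and $0\le H_{5/2}\le1$.

**Lower bound.** Take $p=1$. Let $\zeta_0>0$ solve $\tau(\zeta_0)=1$, and set $\gamma=1/(1+\zeta_0)$ and $k=\frac32-\gamma$. The bracket becomes

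$$
-\frac1{1+\zeta}+(\tau-1)\left(\frac{H_1}2-\gamma\right).
$$

For $\zeta\le\zeta_0$, the second term is at most $(1-\tau)\gamma<1/(1+\zeta)$, so the bracket is negative.

For $\zeta>\zeta_0$, we have $\tau>1$ and hence $\gamma\zeta(1+\zeta)=\tau\zeta_0\ge\zeta_0(f+\tau u^4)$. Since $\zeta_0+\gamma\ge1$,

$$
\gamma\Sigma\ \ge\ (\zeta_0+\gamma)(f+\tau u^4)\ \ge\ f+\tau u^4\ \ge\ \tfrac12H_1\Sigma .
$$

The bracket is again negative.

For any positive weight we therefore have $D_1\mathfrak D<0<D_{5/2}\mathfrak D$ at the crossover. Implicit differentiation gives

$$
D_p\mathfrak D=\left(p-\frac{\partial\log\delta_c^2}{\partial\log s}\right)\delta^2\partial_{\delta^2}\mathfrak D .
$$

Since $\partial_{\delta^2}\mathfrak D>0$, the bounds in eq. (4.1) follow.

## E Strong-field and low-temperature limits

For $m=0$ and a weight $W$,

$$
\mathfrak D_+=\frac{n^2}{\sqrt s}\int_0^1W\sqrt{\frac\zeta R}\,du,\qquad
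\mathfrak D_-=\frac12\int_0^s\frac{W\,d\zeta}{\zeta(1+\zeta)\sqrt R},
$$

where $R=\zeta+f/(1+\zeta)+a\ge\max(1,\zeta)$.

Let $s\to\infty$ with $n^2=o(s)$. At fixed $u$, $R/\zeta\to1$. At fixed $\zeta$,

$$
(1+\zeta)^2R\to\mathcal P(\zeta)\equiv(1+\zeta)(1+\zeta+\zeta^2).
$$

The lower bound on $R$ justifies dominated convergence in each case below. In each case the functional increases with the parameter $\alpha$, so its zero converges to the zero of its limit.

**Strip at strong field.** Put $n^2=\alpha/\sqrt s$. At fixed $\zeta$ we have $sW_\ell\to\zeta/4$, with $sW_\ell\le C\zeta$. Thus

$$
s\,\mathfrak D\to\alpha\int_0^1W_\ell\,du-\frac18\int_0^\infty\frac{d\zeta}{\sqrt{\mathcal P}} .
$$

The substitution $1+\zeta=\tan^2(\vartheta/2)$ turns the last integral into $\mathbf K(\sqrt3/2)$. This gives eq. (4.2).

**Strip at low temperature.** Here $u_t\to0$ and $su_t^2\to\zeta_t=Ez_t^2$. The weight is $W_\ell=u_t^2\,\Omega(u/u_t)[1+O(u_t^4)]$, where $\Omega(t)\le C\min(t,1)^2$ and $\Omega(t)=\Omega(1)$ for $t\ge1$. Putting $n^2=\alpha\sqrt s$ gives

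$$
\mathfrak D/u_t^2\to\Omega(1)\left[\alpha-\mathcal F(\zeta_t)\right].
$$

Hence $\delta_c^2\simeq e^{5/2}\mathcal F(\zeta_t)$, which is eq. (4.3) in physical units.

**Wide-strip mutual information.** Put $n^2=\alpha/s$. Since $W_M=O(u^4)$, both integrals can be evaluated at fixed $u$:

$$
s^{3/2}\,\mathfrak M\to\alpha\int_0^1W_M\,du-\int_0^1u^{-4}W_M\,du .
$$

This gives eq. (5.1).
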